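# The exact degree in the quantitative Fundamental Theorem of Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrucci and Roy asked for the least $\alpha(d)$ such that, in every ordered field, the Intermediate Value Theorem in degree at most $\alpha(d)$ implies the Fundamental Theorem of Algebra in degree at most $d$. They proved $\alpha(d)\le d^2$. We determine $\alpha$ completely: its first four values are $1,2,3,3$, and $\alpha(d)=d^2$ for every $d\ge5$. More generally, we find all triples $(n,m,d)$ for which the Intermediate Value Theorem up to degree $n$, together with roots in odd degrees up to $m$, implies the Fundamental Theorem up to degree $d$. For odd $d$ this strictly weakens the hypothesis of Perrucci and Roy. It also shows that every proof from square roots and odd-degree roots alone needs exponential degree. Finally, we find the exact threshold for polynomials with real coefficients, which is asymptotic to $d^2/2$.

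## 1. Introduction

Let $R$ be an ordered field and $C=R(i)$. Consider the following properties.

- $\mathrm{IVT}_n$: if $f\in R[X]$ has degree at most $n$, and $a<b$ in $R$ satisfy $f(a)f(b)<0$, then $f$ has a root in $R$ between $a$ and $b$.
- $\mathrm{OD}_m$: every $f\in R[X]$ of odd degree at most $m$ has a root in $R$.
- $\mathrm{NnS}$: every non-negative element of $R$ is a square.
- $\mathrm{FTA}_d$: every non-constant $F\in C[Z]$ of degree at most $d$ has a root in $C$.

Note that $\mathrm{IVT}_n$ implies $\mathrm{OD}_n$, and that $\mathrm{NnS}$ is equivalent to $\mathrm{IVT}_2$. The main question of Perrucci and Roy [PR] is to find the least integer $\alpha(d)\ge 1$ such that $\mathrm{IVT}_{\alpha(d)}$ implies $\mathrm{FTA}_d$ in every ordered field.

### Previous results

By refining Eisermann's winding number proof [Ei] with subresultants, Perrucci and Roy proved
$$\alpha(d)\le d^2 .$$
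They also analysed Laplace's proof. It derives $\mathrm{FTA}_d$ from $\mathrm{NnS}$ and $\mathrm{OD}_{\gamma(d)}$, for an explicit function $\gamma$ satisfying
$$(3/8)^{d-1}d^d<\gamma(d)\le 2d^{2d}\qquad(d\ge4).$$
The lower estimate on $\gamma$ concerns that particular proof, not the strength of the axioms. To my knowledge, no better upper bound and no matching lower bound for $\alpha$ have appeared.

In related work, Shipman [Sh] showed that odd prime degrees suffice in the algebraic part of the Fundamental Theorem. He also gave a group-theoretic procedure for deciding finite implications among the axioms "every polynomial of degree $k$ has a root". Clark and Nielsen [CN] study similar axioms about reducibility. Those axioms do not involve an ordering.

### New results

**Theorem A.** *We have $\alpha(1)=1$, $\alpha(2)=2$, $\alpha(3)=\alpha(4)=3$, and*
$$\alpha(d)=d^2\qquad\text{for all } d\ge5 .$$
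*For each $d\ge5$ there is a field $R$ of real algebraic numbers satisfying $\mathrm{IVT}_{d^2-1}$, and a monic $F\in\mathbb Z[i][Z]$ of degree $d$ with no root in $R(i)$.*

For $d\ge5$ the upper bound is that of [PR], and the lower bound is new. The values for $d\le4$ come from the classical solution formulas.

Theorem A is the diagonal case of a two-parameter theorem. For $e\ge5$, let $q$ be the largest power of $2$ dividing $e$, and put
$$
\mu(e)=\begin{cases}
\binom eq & \text{if } e\ne q,\\[2pt]
15 & \text{if } e=8,\\[2pt]
\frac12\binom e{e/2}=\binom{e-1}{e/2-1} & \text{if } e=q\ge16 .
\end{cases}
$$
By Lucas's theorem, $\mu(e)$ is odd. Also $\mu(e)\ge e$, with equality for odd $e$. For $e=6,8,10,12,14,16$ the values are $15,15,45,495,91,6435$.

Since $\mathrm{IVT}_n$ implies $\mathrm{OD}_n$, there is no loss in assuming $n\le m$ below.

**Theorem B.** *Let $1\le n\le m$ and $d\ge1$. The implication*
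$$\mathrm{IVT}_n\ \text{and}\ \mathrm{OD}_m\ \Longrightarrow\ \mathrm{FTA}_d$$
*holds in every ordered field if and only if the following three conditions hold:*

1. *if $d\ge2$, then $n\ge2$;*
2. *if $d\ge3$, then $m\ge3$;*
3. *for every $e$ with $5\le e\le d$, either $n\ge e^2$ or $m\ge\mu(e)^2$.*

*When the implication fails, it fails in a field of real algebraic numbers.*

The first consequence strengthens the main theorem of [PR] for odd $d$.

**Corollary C.** *For odd $d\ge5$, the properties $\mathrm{IVT}_{(d-1)^2}$ and $\mathrm{OD}_{d^2}$ together imply $\mathrm{FTA}_d$. Their conjunction is strictly weaker than $\mathrm{IVT}_{d^2}$.*

The second replaces Laplace's bound $\gamma(d)=d^{\Theta(d)}$ by the optimal one.

**Corollary D.** *For $d\ge5$, the least $m$ such that $\mathrm{NnS}$ and $\mathrm{OD}_m$ imply $\mathrm{FTA}_d$ is*
$$\omega(d)=\max_{5\le e\le d}\mu(e)^2 .$$
*For $d\ge16$ we have $2^d/(4d^2)<\omega(d)\le4^{d-1}$.*

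For example, $\omega(5)=25$, whereas $\gamma(5)=71253$. The lower bound shows that the exponential gap observed in [PR] between two proofs is forced by the axioms they use.

Our last result concerns real coefficients.

**Theorem E.** *Let $\rho(d)$ be the least $n\ge1$ such that $\mathrm{IVT}_n$ implies that every non-constant polynomial in $R[X]$ of degree at most $d$ splits over $C$. Then*

| $d$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $\rho(d)$ | 1 | 2 | 3 | 3 | 5 | 6 | 7 | 15 | 15 |

*and $\rho(d)=\binom{2\lfloor d/2\rfloor}{2}$ for all $d\ge10$.*

Thus $\mathrm{IVT}_{d^2}$ splits real polynomials up to degree about $\sqrt2\,d$, and this is optimal.

### Tools and sources

We write $\widetilde R$ for the real closure of $R$. By Artin–Schreier theory, $\Omega=\widetilde R(i)$ is algebraically closed, and polynomials over $\widetilde R$ satisfy the intermediate and mean value theorems [BCR, Chapter 1]. We write $c$, or a bar, for conjugation on $\Omega$. Unlike [PR], we take these facts as known, because our aim is to decide which implications are true.

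Besides basic Galois theory and Frobenius elements, we use the following facts about permutation groups.

- For $e\ge5$, the group $A_e$ is simple. Hence its proper subgroups have index at least $e$.
- **Jordan's theorem** [Wi, Theorem 13.9]. A primitive subgroup of $S_e$ containing a $p$-cycle, with $p\le e-3$ prime, contains $A_e$.
- **Bochert's theorem** [Wi, Theorem 14.2]. A primitive subgroup of $S_e$ not containing $A_e$ has index at least $\lfloor(e+1)/2\rfloor!$ in $S_e$.
- An outer automorphism of $S_6$ sends products of three disjoint transpositions to transpositions.

Several devices below have earlier sources. Odd-degree resolvents built from subsets and bisections of the roots go back to Euler; see [BS], and also [Sh, CN]. Passing from odd complex degree $e$ to odd real degree $e^2$ parallels Derksen's use of Hermitian matrices [De]. Taking a maximal field that preserves a Galois group is a standard construction, used for instance in the last example of [CN]. Our lower bounds come from tracking complex conjugation through that construction.

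## 2. The axioms in terms of field extensions

**Lemma 1.**

(a) *$R$ satisfies $\mathrm{IVT}_n$ if and only if no element of $\widetilde R$ has degree in $[2,n]$ over $R$.*

(b) *$R$ satisfies $\mathrm{OD}_m$ if and only if no element of $\widetilde R$ has odd degree in $[3,m]$ over $R$. In that case $R$ has no field extension of odd degree in $[3,m]$.*

*Proof.* (a) A polynomial of degree at most $n$ that changes sign between $a$ and $b$ has a root in $\widetilde R$ between them. That root has degree at most $n$ over $R$. This proves the "if" part.

Conversely, assume $\mathrm{IVT}_n$. Suppose that $x\in\widetilde R\setminus R$ has the least possible degree $k$, and that $k\le n$. Let $f$ be its minimal polynomial. Every root of $f'$ in $\widetilde R$ has degree less than $k$, so it lies in $R$. Cauchy's bound gives $M\in R$ with $|x|<M$. Let $a<x<b$ be the two neighbours of $x$ in the finite set
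$$\{-M,M\}\cup\{y\in\widetilde R: f'(y)=0\}\subset R .$$
Then $f$ is strictly monotone on the interval $[a,b]$ of $\widetilde R$, so $f(a)f(b)<0$. By $\mathrm{IVT}_n$, $f$ has a root in $R$. This contradicts its irreducibility.

(b) A polynomial of odd degree has an irreducible factor of odd degree. So $\mathrm{OD}_m$ says exactly that there is no irreducible polynomial of odd degree in $[3,m]$. Every such polynomial has a root in $\widetilde R$, and every finite extension of $R$ has a primitive element. ∎

**Lemma 2.** *Let $e\ge2$. Suppose that $R$ satisfies $\mathrm{IVT}_{e^2}$, or that $e$ is odd and $R$ satisfies $\mathrm{OD}_{e^2}$. Then $C$ has no extension of degree $e$.*

*Proof.* Suppose that $F\in C[Z]$ is irreducible of degree $e$. Write $F(X+iY)=P+iQ$ with $P,Q\in R[X,Y]$. Then $\overline F(X-iY)=P-iQ$, so
$$V:=\{(x,y)\in\Omega^2:P(x,y)=Q(x,y)=0\}$$
is also defined by $F(x+iy)=\overline F(x-iy)=0$. The map $(x,y)\mapsto(x+iy,x-iy)$ is a bijection of $\Omega^2$. Hence $|V|=e^2$.

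The group $\mathrm{Gal}(\Omega/R)$ acts on $V$, and the orbit of $(x,y)$ has size $[R(x,y):R]$. No orbit has size $1$, because $F$ has no root in $C$.

Writing a root of $F$ as $x+iy$ with $x,y\in\widetilde R$ gives a point of $V$. Then $R(x,y)\subset\widetilde R$ has degree in $[2,e^2]$, so $\mathrm{IVT}_{e^2}$ fails by Lemma 1(a). If $e$ is odd, some orbit has odd size, so $\mathrm{OD}_{e^2}$ fails by Lemma 1(b). ∎

**Lemma 3.** *$\mathrm{IVT}_2$ implies $\mathrm{FTA}_2$. Together, $\mathrm{IVT}_2$ and $\mathrm{OD}_3$ imply $\mathrm{FTA}_4$.*

*Proof.* Assume $\mathrm{IVT}_2$. Let $w=a+ib\in C$ and $r=\sqrt{a^2+b^2}\in R$. One of the two elements
$$\sqrt{(r+a)/2}\ \pm\ i\sqrt{(r-a)/2}$$
is a square root of $w$. This gives $\mathrm{FTA}_2$.

Assume also $\mathrm{OD}_3$. We show that every $w\neq0$ has a cube root in $C$. Since $r$ has a cube root in $R$, we may assume $r=1$. Choose $t\in R$ with $t^3-3t=2a$, and then $u\in C$ with $u+u^{-1}=t$. We get
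$$u^3+u^{-3}=2a=w+w^{-1},$$
so $w=u^3$ or $w=u^{-3}$. Thus $C$ is closed under square and cube roots, and the formulas of Cardano and Ferrari give $\mathrm{FTA}_4$. ∎

## 3. Sufficiency in Theorem B

We will use the affine group $\mathrm{AGL}_3(2)$, acting on the eight points of $\mathbb F_2^3$. Its non-trivial translations are products of four transpositions, and $\mathrm{GL}_3(2)$ is non-abelian simple. So $\mathrm{AGL}_3(2)$ lies in $A_8$, with index $20160/1344=15$.

Assume conditions 1–3, and let $R$ satisfy $\mathrm{IVT}_n$ and $\mathrm{OD}_m$. Suppose that $\mathrm{FTA}_d$ fails. Let $e$ be the least degree of a proper finite extension of $C$. Then $e\le d$, and Lemma 3 gives $e\ge5$.

Lemma 2 excludes $n\ge e^2$, so $m\ge\mu(e)^2$. By Lemma 2 again, $C$ has no extension of odd degree in $[3,\mu(e)]$.

Let $G\le S_e$ be the Galois group over $C$ of an irreducible polynomial of degree $e$. It is transitive and has two further properties.

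- **(P1)** $G$ has no proper subgroup of index less than $e$. This follows from the minimality of $e$.
- **(P2)** Every $G$-set of size $\mu(e)$ has a fixed point. Indeed, some orbit has odd size, and $G$ has no subgroup of odd index in $[3,\mu(e)]$.

Let $q$ be the largest power of $2$ dividing $e$.

*Case $e\ne q$.* By (P2), $G$ stabilizes a set of $q$ roots. This contradicts transitivity.

*Case $e=q\ge16$.* By (P2), $G$ preserves an unordered partition of the roots into two halves. By transitivity, the stabilizer of one half has index $2$. This contradicts (P1).

*Case $e=8$.* By (P1), $G\le A_8$. By (P2), $G$ fixes a point of $A_8/\mathrm{AGL}_3(2)$. After relabelling the roots, we therefore have $G\le\mathrm{AGL}_3(2)$. By (P1), the action of $G$ on the seven non-zero vectors, through its linear part, is trivial. So $G$ is a non-trivial group of translations, and it has a subgroup of index $2$. This contradicts (P1).

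Hence $\mathrm{FTA}_d$ holds. ∎

## 4. Subgroups of small index

The number of partitions of a set of size $ab$ into $b$ unordered blocks of size $a$ is
$$\Pi(a,b)=\prod_{j=1}^b\binom{ja-1}{a-1}.\tag{1}$$

Let $e\ge5$. The group $A_e$ is transitive on the subsets of a given size. It is also transitive on the partitions into $b$ blocks of size $a\ge2$, where $e=ab$. In both cases this holds because the stabilizer in $S_e$ contains a transposition. So if $P\le A_e$ stabilizes a $k$-subset, then $\binom ek$ divides $[A_e:P]$. If $P$ preserves such a partition, then $\Pi(a,b)$ divides $[A_e:P]$.

We also record:
$$\text{a proper primitive subgroup of $A_8$ has index divisible by $15$.}\tag{2}$$
Indeed, by Jordan's theorem it contains no $3$-cycle and no $5$-cycle. So it contains neither a Sylow $3$-subgroup nor a Sylow $5$-subgroup of $A_8$.

The maximal subgroups of odd index in $A_e$ are known [LS]. We give a direct proof of the bound we need.

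**Lemma 4.** *For $e\ge5$, every proper subgroup $P$ of odd index in $A_e$ has index at least $\mu(e)$.*

*Proof.* For odd $e$ we have $\mu(e)=e$, and the claim is clear. Let $e$ be even, and let $q$ be the largest power of $2$ dividing $e$.

*Suppose $P$ is intransitive.* Then $\binom ek$ divides the index for some $0<k<e$, so $\binom ek$ is odd. By Lucas's theorem, $q\mid k$. Hence $e\neq q$ and $q\le k\le e-q$. It follows that $\binom ek\ge\binom eq=\mu(e)$.

*Suppose $P$ is transitive and imprimitive,* with $b\ge2$ blocks of size $a\ge2$. Then $\Pi(a,b)$ is odd. By (1), $\binom{2a-1}{a-1}$ is odd. So the binary expansions of $a$ and $a-1$ have no digit $1$ in the same position, which means that $a$ is a power of $2$. Thus $a\mid q$.

For $j\ge2$ we have $\binom{ja-1}{a-1}\ge ja-1\ge2j-1$. Therefore, for $s\ge1$,
$$\Pi(a,s)\ \ge\ 1\cdot3\cdots(2s-1)\ =\ \frac{s!}{2^{s-1}}\binom{2s-1}{s}\ \ge\ \binom{2s-1}{s}.\tag{3}$$
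If $b=r+s$, then counting partitions with $r$ marked blocks in two ways gives
$$\Pi(a,b)\binom{r+s}{s}=\binom e{ra}\,\Pi(a,r)\,\Pi(a,s).\tag{4}$$

If $e\ne q$, take $r=q/a$. Since $e\ge3q$, we have $r\le s-1$. By (3), $\binom{r+s}s\le\Pi(a,s)$. Then (4) gives $\Pi(a,b)\ge\binom eq=\mu(e)$.

If $e=q$, take $r=s=b/2$. By (3), $\binom{2s}s=2\binom{2s-1}s\le2\,\Pi(a,s)$. Then (4) gives $\Pi(a,b)\ge\frac12\binom e{e/2}\ge\mu(e)$.

*Suppose $P$ is primitive.* For $e=8$, use (2).

For $e=6$, the index is an odd divisor of $360$ and is at least $6$, so we need only exclude $9$. A subgroup of index $9$ has order $40$, and hence has a normal Sylow $5$-subgroup. This is impossible, because the normalizer in $S_6$ of a subgroup of order $5$ has order $20$.

Now let $e\ge10$. We show that this case cannot occur. Split the points into pairs $B_1,\dots,B_{e/2}$. The even products of the corresponding transpositions form a $2$-group. Since $P$ contains a Sylow $2$-subgroup of $A_e$, we can choose the pairs so that $P$ contains this group. Thus, for $j\neq k$, $P$ contains a double transposition $t_{jk}$ with support $B_j\cup B_k$.

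Let $t\in P$ be any double transposition, with support $T$. Suppose that $|T\cap B_j|=1$ for some $j$. There are at least five pairs, so some $B_k$ is disjoint from $T$. The supports of $t$ and $t_{jk}$ then meet in exactly one point, so their commutator is a $3$-cycle. Jordan's theorem excludes this. Hence $T$ is a union of pairs.

For $g\in P$ and distinct $j,k,l$, the set $g(B_j)$ is the intersection of the supports of $gt_{jk}g^{-1}$ and $gt_{jl}g^{-1}$. It is therefore one of the pairs. So $P$ preserves the partition into pairs, contrary to primitivity. ∎

The next lemma is the source of the squares in Theorems A and B.

**Lemma 5.** *Let $e\ge5$, and let $H$ be a proper subgroup of $A_e\times A_e$ that is invariant under $(\sigma,\tau)\mapsto(\tau,\sigma)$. Then the index of $H$ is at least $e^2$. If the index is odd, it is at least $\mu(e)^2$.*

*Proof.* By symmetry, the two projections of $H$ are the same subgroup $P\le A_e$. Since $H\le P\times P$, the index of $H$ is a multiple of $[A_e:P]^2$. If $P\ne A_e$, both claims follow from $[A_e:P]\ge e$ and Lemma 4.

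Suppose that $P=A_e$. Then $H\cap(A_e\times1)$ is normal in $A_e\times1$. It is not all of $A_e\times 1$, since otherwise symmetry would give $H=A_e\times A_e$. By simplicity it is trivial. So the second projection is an isomorphism $H\to A_e$, and $H$ has index $e!/2$. For $e\ge5$ this number is even and at least $e^2$. ∎

## 5. Construction of ordered fields

Fix $1\le n\le m$. Call a positive integer $k$ *admissible* if $k\le n$, or if $k$ is odd and $k\le m$. Every divisor of an admissible integer is admissible. Let $\mathbb R_{\rm alg}$ be the field of real algebraic numbers.

**Proposition 6.** *Let $L\subset\mathbb C$ be a finite Galois extension of $\mathbb Q$ with group $G$, and let $c\in G$ be complex conjugation. Let $N$ be a normal subgroup of $G$. Suppose that no proper subgroup of $N$ normalized by $c$ has admissible index in $N$.*

*Then there is a field $R\subset\mathbb R_{\rm alg}$ satisfying $\mathrm{IVT}_n$ and $\mathrm{OD}_m$ such that $\mathrm{Gal}(LR/R)$, viewed as a subgroup of $G$, contains $N$.*

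*Proof.* For a field $K\subset\mathbb R_{\rm alg}$, put
$$G_K=\mathrm{Gal}(LK/K)=\mathrm{Gal}(L/L\cap K)\le G .$$
Since $K$ is real, $c\in G_K$.

The condition $N\le G_K$ is equivalent to $L\cap K\subset L^N$. It holds for $K=\mathbb Q$ and is preserved by unions of chains. By Zorn's lemma there is a maximal field $R\subset\mathbb R_{\rm alg}$ with $N\le G_R$. With the ordering induced from $\mathbb R$, its real closure is $\mathbb R_{\rm alg}$.

Let $x\in\mathbb R_{\rm alg}$ have admissible degree $k$ over $R$, and put $K=R(x)$. Then
$$[G_R:G_K]=[LR\cap K:R]$$
divides $k$. The subgroup $H=N\cap G_K$ is normalized by $c$. Since $NG_K$ is a subgroup of $G_R$, the index
$$[N:H]=[NG_K:G_K]$$
divides $k$ as well, and so is admissible.

By hypothesis $H=N$, that is, $N\le G_K$. Maximality gives $x\in R$. By Lemma 1, $R$ satisfies $\mathrm{IVT}_n$ and $\mathrm{OD}_m$. ∎

We obtain suitable fields $L$ by a variant of van der Waerden's three-prime construction.

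**Lemma 7.** *Let $e\ge5$.*

(a) *There is a monic $F\in\mathbb Z[i][Z]$ of degree $e$ such that the splitting field $L$ of $F\overline F$ over $\mathbb Q(i)$ has $\mathrm{Gal}(L/\mathbb Q(i))=S_e\times S_e$. The two factors permute the roots of $F$ and of $\overline F$. The field $L$ is Galois over $\mathbb Q$, and $c(\sigma,\tau)c^{-1}=(\tau,\sigma)$.*

(b) *There is a monic $f\in\mathbb Z[X]$ of degree $e$ with Galois group $S_e$. If $e$ is even, we may require either that $f$ has a real root or that it has none.*

*Proof.* (a) Choose distinct primes $p_1,p_2,p_3>e$ congruent to $1$ modulo $4$, and write $p_j=\pi_j\overline\pi_j$ in $\mathbb Z[i]$. By the Chinese remainder theorem there is a monic $F$ of degree $e$ with the following properties:

- modulo $\pi_1,\pi_2,\pi_3$ it is squarefree, with irreducible factors of degrees $(e)$, $(e-1,1)$ and $(2,1,\dots,1)$ respectively;
- modulo each $\overline\pi_j$ it is a product of distinct linear factors.

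Then $\overline F$ is a product of distinct linear factors modulo each $\pi_j$.

The field $L$ is the splitting field of $(Z^2+1)F\overline F\in\mathbb Z[Z]$, so it is Galois over $\mathbb Q$. Label the roots of $F$ as $z_1,\dots,z_e$ and those of $\overline F$ as $\overline z_1,\dots,\overline z_e$. This embeds $\mathrm{Gal}(L/\mathbb Q(i))$ in $S_e\times S_e$, and conjugation by $c$ exchanges the two coordinates.

By Dedekind's theorem, a Frobenius element above $\pi_j$ permutes the roots of each of $F$ and $\overline F$ with the cycle type given by its factorization modulo $\pi_j$. So the group contains elements $(\sigma_j,1)$, where $\sigma_1$ is an $e$-cycle, $\sigma_2$ is an $(e-1)$-cycle and $\sigma_3$ is a transposition. The $\sigma_j$ generate a doubly transitive group containing a transposition, which must be $S_e$. Thus the Galois group contains $S_e\times1$. Conjugating by $c$ shows that it also contains $1\times S_e$.

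(b) Impose the same three factorization types modulo $p_1,p_2,p_3$. Adding a multiple of $p_1p_2p_3$ to the constant term preserves them. For even $e$, a large positive multiple makes $f$ positive on $\mathbb R$, and a large negative multiple makes $f(0)<0$. ∎

## 6. Proofs of Theorems A and B and the corollaries

**Necessity in Theorem B.** In each case we apply Proposition 6 to obtain a field $R$ satisfying $\mathrm{IVT}_n$ and $\mathrm{OD}_m$.

*Condition 1 fails.* Then $d\ge2$ and $n=1$, so $2$ is not admissible. Take $L=\mathbb Q(\sqrt2)$ and $N=G$. Then $\sqrt2\notin R$. Since $R(i)\cap\mathbb R=R$, the polynomial $Z^2-2$ has no root in $R(i)$.

*Condition 2 fails.* Then $d\ge3$ and $n\le m\le2$, so $3$ is not admissible. Take for $L$ the splitting field of $Z^3-2$, and $N=A_3$. Then $Z^3-2$ is irreducible over $R$, so it has no root in the quadratic extension $R(i)$.

*Condition 3 fails.* Then $n<e^2$ and $m<\mu(e)^2$ for some $e$ with $5\le e\le d$. Take $F$ and $L$ from Lemma 7(a), and put $N=A_e\times A_e$. This subgroup is normal in $G$, which is generated by $S_e\times S_e$ and $c$. By Lemma 5, no proper subgroup of $N$ normalized by $c$ has admissible index.

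Proposition 6 gives a field $R$ with $N\le\mathrm{Gal}(LR/R)$. Every root of $F$ then has at least $e\ge5$ conjugates over $R$, so none lies in $R(i)$. Hence $\mathrm{FTA}_d$ fails.

Together with Section 3, this proves Theorem B. ∎

**Proof of Theorem A.** Put $m=n$ in Theorem B, so that the hypothesis is just $\mathrm{IVT}_n$. Conditions 1 and 2 give the values for $d\le4$. For $d\ge5$, condition 3 is equivalent to $n\ge d^2$, because $\mu(e)\ge e$. The stated counterexample is the one just constructed, with $e=d$ and $n=m=d^2-1$. ∎

**Proof of Corollary C.** Take $n=(d-1)^2$ and $m=d^2$. Then $n\ge e^2$ for $e<d$, and $m=\mu(d)^2$. So Theorem B gives the implication.

Clearly $\mathrm{IVT}_{d^2}$ implies both hypotheses. To see that the converse fails, let $e=d^2-1$, an even number that is at least $24$. Take $f$ from Lemma 7(b) with a real root. Let $L$ be its splitting field and $N=A_e$.

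Every proper subgroup of $N$ has index at least $e>n$. By Lemma 4, those of odd index have index at least $\mu(e)\ge\binom e2>m$. So Proposition 6 gives a field satisfying $\mathrm{IVT}_n$ and $\mathrm{OD}_m$ over which $f$ is irreducible. By Lemma 1(a), this field does not satisfy $\mathrm{IVT}_{d^2-1}$. ∎

**Proof of Corollary D.** The formula is Theorem B with $n=2$. The upper estimate follows from $\mu(e)\le2^{e-1}$.

For the lower estimate, let $e$ be the largest power of $2$ not exceeding $d$. Then $e\ge16$ and $2e>d$. The number $\mu(e)=\binom{e-1}{e/2-1}$ is the largest of $e$ binomial coefficients whose sum is $2^{e-1}$. Hence
$$\omega(d)\ge\mu(e)^2\ge\frac{4^e}{4e^2}>\frac{2^d}{4d^2}.\qquad∎$$

## 7. Real coefficients: proof of Theorem E

For $d\le4$, the upper bounds follow from Theorem A. The lower bounds follow from the examples $Z^2-2$ and $Z^3-2$ in Section 6, which have real coefficients.

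For $e\ge5$ put
$$
\nu(e)=\begin{cases}
e&\text{if $e$ is odd or } e=6,\\
15&\text{if } e=8,\\
\binom e2&\text{if $e\ge10$ is even.}
\end{cases}
$$

**Proposition 8.** *Let $e\ge5$. The property $\mathrm{IVT}_n$ implies that $R[X]$ has no irreducible polynomial of degree $e$ if and only if $n\ge\nu(e)$.*

An irreducible polynomial in $R[X]$ of degree at least $5$ has no root in $C$. Under $\mathrm{IVT}_3$, polynomials of degree at most $4$ split over $C$. So Proposition 8 gives
$$\rho(d)=\max_{5\le e\le d}\nu(e)\qquad(d\ge5),$$
and these are the values stated in Theorem E.

*Proof of sufficiency.* Assume $\mathrm{IVT}_n$ with $n\ge\nu(e)$. Suppose that $f\in R[X]$ is irreducible of degree $e$, with transitive Galois group $G\le S_e$. Since $n\ge e$, Lemma 1(a) shows that $f$ has no root in $\widetilde R$. So $e$ is even, and $c\in G$ acts on the roots as an involution without fixed points.

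We use the following principle.

> $(*)$ In a $G$-set with at most $n$ elements, every point fixed by $c$ is fixed by $G$.

Indeed, the fixed field of the stabilizer of such a point lies in $\widetilde R$ and has degree at most $n$ over $R$. By Lemma 1(a), it equals $R$.

*Case $e\ge10$.* Apply $(*)$ to the $\binom e2$ unordered pairs of roots. A pair $\{z,\overline z\}$ is then stable under $G$, contrary to transitivity.

*Case $e=6$.* Let $G$ act on six points through an outer automorphism of $S_6$. In this faithful action $c$ is a transposition. By $(*)$, $G$ fixes four points. So $|G|\le2$, contrary to transitivity on the roots.

*Case $e=8$.* The permutation $c$ is even, so $(*)$ applied to $S_8/A_8$ gives $G\le A_8$. Identify the roots with $\mathbb F_2^3$ in such a way that $c$ is a translation. Applying $(*)$ to the $15$ cosets of $\mathrm{AGL}_3(2)$ in $A_8$ gives $G\le\mathrm{AGL}_3(2)$. Applying it to the action of the linear part on the seven non-zero vectors shows that $G$ consists of translations, so $|G|\le 8$. Finally, applying it to $G/\langle c\rangle$ gives $G=\langle c\rangle$, contrary to transitivity.

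*Proof of necessity.* Let $n=m<\nu(e)$. Take $f$ from Lemma 7(b), with no real root if $e$ is even. Let $L$ be its splitting field and $N=A_e$. By Proposition 6, it suffices to show that every proper subgroup $H<A_e$ normalized by $c$ has index at least $\nu(e)$.

This is clear when $\nu(e)=e$. So let $e\ge8$ be even. Then $c$ has no fixed point, and $\nu(e)\le\binom e2$.

*Suppose $H$ is intransitive.* If it stabilizes a $k$-subset with $2\le k\le e-2$, its index is at least $\binom e2$. Otherwise it has exactly two orbits, of sizes $1$ and $e-1$. Since $c$ normalizes $H$, it then fixes the unique fixed point of $H$, which is impossible.

*Suppose $H$ is transitive and imprimitive,* with $b\ge 2$ blocks of size $a\ge2$. Its index is at least $\Pi(a,b)$. If $b=2$, then
$$\Pi(a,2)=\binom{e-1}{e/2-1}\ge\binom{e-1}3\ge\binom e2 .$$
If $b\ge3$, the last two factors in (1) give
$$\Pi(a,b)\ge(e-1)(e-a-1)\ge(e-1)\left(\frac{2e}3-1\right)\ge\binom e2 .$$

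*Suppose $H$ is primitive.* For $e=8$, its index is at least $15$ by (2). For $e=2h\ge10$, Bochert's theorem gives
$$[A_e:H]\ge\frac{h!}2\ge h(2h-1)=\binom e2 ,$$
where we used $(h-1)!\ge4h-2$ for $h\ge5$.

This proves Proposition 8 and Theorem E. ∎

## References

- **[BCR]** J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- **[BS]** S. Böttger, U. Storch, On Euler's proof of the fundamental theorem of algebra, *J. Indian Inst. Sci.* 91 (2011), no. 1.
- **[CN]** K. S. Clark, P. P. Nielsen, An elementary algebraic proof of the fundamental theorem of algebra, arXiv:2502.13273.
- **[De]** H. Derksen, The fundamental theorem of algebra and linear algebra, *Amer. Math. Monthly* 110 (2003), 620–623.
- **[Ei]** M. Eisermann, The fundamental theorem of algebra made effective: an elementary real-algebraic proof via Sturm chains, *Amer. Math. Monthly* 119 (2012), 715–752.
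- **[LS]** M. W. Liebeck, J. Saxl, The primitive permutation groups of odd degree, *J. London Math. Soc.* (2) 31 (1985), 250–264.
- **[PR]** D. Perrucci, M.-F. Roy, Quantitative fundamental theorem of algebra, *Q. J. Math.* 70 (2019), 1009–1037; arXiv:1803.04358.
- **[Sh]** J. Shipman, Improving the fundamental theorem of algebra, *Math. Intelligencer* 29 (2007), no. 4, 9–14.
- **[Wi]** H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
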